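# Complex quantum Chern–Simons theory at every level gives an invariant of cusped hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen and Kashaev proved that the absolute value of their compact state integral, at odd level $N$, is invariant under Pachner moves that keep all dihedral angles positive. We remove the restrictions on the level and on the angles. For every $N\ge1$ the integral continues meromorphically, and its poles lie on hyperplanes determined by embedded normal and spun-normal surfaces. It is therefore defined, with all edges balanced, on every 1-efficient ideal triangulation. This gives a topological invariant of every oriented cusped hyperbolic 3-manifold $M$: a meromorphic function on $H^1(\partial M;\mathbb C)$, holomorphic at the origin and well defined up to a constant phase.

## 1. Introduction

### 1.1 Known results

Andersen and Kashaev [AK2] attach a compact state integral to an ordered triangulation with positive dihedral angles. Their main theorem says that its absolute value is invariant under gauge transformations, changes of ordering, and 2–3 moves with positive angles on both sides. They assume that the underlying group is 2-divisible. For $\mathbb R\times\mathbb Z/N$, the group that gives $SL(2,\mathbb C)$ Chern–Simons theory at level $N$, this means that $N$ is odd.

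The theorem does not give an invariant of manifolds, because positively angled triangulations are not known to be connected by such moves. The strongest related results I know are the following.

* Andersen and Marzioni [AM] develop the face formulation of the theory for odd $N$.
* Dimofte [D] constructs a noncompact model at every level, and proves convergence and 2–3 invariance for positive angle structures. He notes (§5.4, footnote 19) that an invariant of cusped hyperbolic manifolds would follow if positivity could be relaxed.
* For $N=1$, the expanded version of [AK3] proves meromorphic continuation in the angles. To balance the edges, one needs the balanced locus not to lie in the polar set. This is guaranteed there when a positive balanced shape exists.
* Existence results for positively angled triangulations, such as [Ge], give convergent integrals but do not compare them.

For other theories, see [GHRS, GK] on the 3D index (level $0$) and [L1, L2, W] on noncompact models of Turaev–Viro type.

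### 1.2 Setting

Fix an integer $N\ge1$ and, as in [AK2], a number $\theta$ with $|\theta|=1$, $\Re\theta>0$, $\Im\theta>0$. Put $\mathbf e(z)=e^{2\pi iz}$, $\mathbb N=\{0,1,\dots\}$, and
$$h=\frac{\Re\theta}{N},\quad c=ih,\quad \kappa=\frac12+c,\quad \tau_1=\frac{i\theta-1}N,\quad \tau_2=\frac{i\bar\theta+1}N,\quad P=\mathbb Z-\mathbb N\tau_1-\mathbb N\tau_2 .$$
The set $P$ is closed under addition and lies in $\{\Im z\le0\}$. In each horizontal strip it is finite modulo $\mathbb Z$.

A *triangulation* $X$ is a finite set of oriented tetrahedra with all faces glued in pairs by orientation-reversing maps. No vertex ordering is assumed. Let $E$ be its set of edges. A *corner* at $e\in E$ is an edge of a tetrahedron that maps to $e$. A *quad* is a pair of opposite edges of a tetrahedron.

In each tetrahedron, number the quads $1,2,3$ as $01|23$, $02|13$, $03|12$ for some positively oriented labelling of the vertices. This numbering is unique up to cyclic permutation. For a function $a$ on quads, let $a_T\in\mathbb C^3$ be its restriction to $T$, and let $a_e$ be its sum over the corners at $e$.

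Put $\delta_1=(0,1,-1)$, $\delta_2=(-1,0,1)$, $\delta_3=(1,-1,0)$. For $x\in\mathbb C^E$ define $(\partial x)_T=\sum x_e\delta_i$. The sum is over the six corners of $T$, where $e$ is the edge and $i$ the quad of the corner.

Let $V_X$ be the set of pairs $(a,v)$ of complex functions on quads with
$$\sum_i a_{T,i}=\kappa,\qquad \sum_i v_{T,i}=\bar\kappa,\qquad a_e+v_e\in2\mathbb Z .$$
It is a disjoint union of affine spaces. Each contains points with $\Im a>0$, since one can vary $a$ with $a+v$ fixed. At such points define
$$Z_X(a,v)=\int_{[0,1]^E}\prod_T G\big((a+\partial x)_T;\,v_T\big)\,dx. \tag{1}$$
Here $G$, defined in §3, is the Weil–Gel'fand–Zak transform of the level $N$ quantum dilogarithm.

For each choice $\sigma$ of one quad per tetrahedron, consider the cone of functions $\nu\ge0$ supported on $\sigma$ with $\nu\cdot\partial x=0$ for all $x$. These are the admissible solutions of the $Q$-matching equations [To]. Their integer points describe embedded, possibly spun, normal surfaces. Let $\mathcal N_X$ be the finite set of primitive integer generators of the extreme rays of these cones. Call $a$ **regular** if $\nu\cdot a\notin P$ for all $\nu\in\mathcal N_X$.

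### 1.3 New results

**Theorem A.** *For every triangulation $X$, the function $Z_X$ extends meromorphically to $V_X$. It is holomorphic wherever $a$ is regular.*

Now let $X$ be an ideal triangulation of an oriented manifold $M$ with torus cusps. Let $\mathcal A_X$ be the space of complex functions $\alpha$ on quads with sum $1$ in each tetrahedron and $\alpha_e=2$ for all $e$. Write $\mathrm{hol}:\mathcal A_X\to H^1(\partial M;\mathbb C)$ for the angular holonomy. Choose a real $\beta\in\mathcal A_X$ with $\mathrm{hol}\,\beta=0$, and set
$$\mathcal Z_X(u)=Z_X(\kappa\alpha,\bar\kappa\beta),\qquad \mathrm{hol}\,\alpha=u .$$
Write $\doteq$ for equality up to a constant of modulus one. Recall that $X$ is *1-efficient* if its only connected closed embedded normal surfaces with $\chi\ge0$ are the vertex links.

**Theorem B.** *Let $N\ge1$.*

1. *If $X$ is 1-efficient, then $\mathcal Z_X$ is a meromorphic function on $H^1(\partial M;\mathbb C)$, independent of all choices up to $\doteq$.*
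2. *If two 1-efficient triangulations $X,X'$ differ by any 2–3 or 0–2 move, then $\mathcal Z_X\doteq\mathcal Z_{X'}$.*
3. *If $M$ is a finite-volume cusped hyperbolic manifold, all its Epstein–Penner triangulations (§6) give the same function $\mathcal Z_M$ up to $\doteq$. It is an invariant of the oriented topological manifold $M$.*
4. *The function $\mathcal Z_M$ is holomorphic at $u=0$.*

For an ordered triangulation, let $f$ be $1$ on the quads $02|13$ and $0$ elsewhere, and give these quads the number $3$.

**Theorem C.** *For every $N\ge1$, the Andersen–Kashaev integral with positive dihedral angles $\pi\alpha$ is well defined. Its absolute value is $|Z_X(a,\bar a)|$, where $a=c\alpha+f/2$. This number is defined for real angles of any sign whenever $a$ is regular. It is invariant under gauge transformations, changes of ordering, and ordered 2–3 moves with balanced new edge, whenever both sides are regular.*

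Theorem C contains the main theorem of [AK2] for $\mathbb R\times\mathbb Z/N$. To my knowledge, the location of the poles in Theorem A and the conclusions of Theorem B are new even for $N=1$. The passage from 1-efficiency to a manifold invariant follows the strategy of [GHRS] and uses its topological results.

I do not treat abstract self-dual groups. Nor do I prove that *all* 1-efficient triangulations of $M$ give $\mathcal Z_M$. That would follow if they were connected by the moves in B(2), which as far as I know is open.

## 2. The quantum dilogarithm

The identities of this section are known in various normalizations [FKV, AM, D]. We prove them for all $N$ to fix conventions.

Let $A=\mathbb R\times\mathbb Z/N$, with measure $\sum_n\int dz$, and let $A_{\mathbb C}=\mathbb C\times\mathbb Z/N$. Identify $z\in\mathbb C$ with $(z,0)$. Real parts, imaginary parts and conjugation refer to the first coordinate. Put
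$$\langle (z,n)\rangle=\mathbf e\Big(\frac{Nz^2}2-\frac{n(n+N)}{2N}\Big),\qquad \langle (z,n);(z',n')\rangle=\mathbf e\Big(Nzz'-\frac{nn'}N\Big).$$
Then $\langle x+y\rangle=\langle x\rangle\langle y\rangle\langle x;y\rangle$. The elements $b_k=(k/N,k)$, $k\in\mathbb Z$, satisfy
$$b_N=1,\qquad\langle b_k\rangle=(-1)^k,\qquad \langle b_k;b_l\rangle=1,\qquad \langle z;b_k\rangle=\mathbf e(kz).$$
They form a lattice $B\subset A$ with fundamental domain $[0,1)$. Hence, for $p\in\mathbb C$ and $F$ holomorphic and exponentially decaying near $p+A$, we have Poisson's formula
$$\sum_kF(p+b_k)=\sum_k\mathbf e(kp)\int_{p+A}F(x)\langle x;b_k\rangle^{-1}dx. \tag{2}$$

Let $\varepsilon_1=(i\theta/N,1)$ and $\varepsilon_2=(i\bar\theta/N,-1)$. Then $\varepsilon_1+\varepsilon_2=2c$ and $\Im\varepsilon_j=h$. The quotient $A_{\mathbb C}/(\mathbb Z\varepsilon_1+\mathbb Z\varepsilon_2)$ is compact and connected, so a holomorphic function with these two periods is constant.

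Put $\chi_j(x)=\langle x;\varepsilon_j\rangle^{-1}$ and $q=\mathbf e((1+\theta^2)/N)$. Then $|q|<1$ and
$$\chi_1(\varepsilon_1)=q,\qquad \chi_2(\varepsilon_2)=\bar q^{-1},\qquad \ker\chi_1=\mathbb Z\varepsilon_2,\qquad \ker\chi_2=\mathbb Z\varepsilon_1,\qquad \chi_j(b_k)=\mathbf e(-k\tau_j).$$
Define
$$\phi(x)=\frac{(\bar q\chi_2(x);\bar q)_\infty}{(\chi_1(x);q)_\infty}.$$
In the notation of [AK2], $\phi(z,n)=1/\mathrm D_\theta(\sqrt N(z-c),n)$.

The product shows that $\phi$ has simple poles at $-\mathbb N\varepsilon_1-\mathbb N\varepsilon_2$, simple zeros at $2c+\mathbb N\varepsilon_1+\mathbb N\varepsilon_2$, and no other zeros or poles. It also shows that $|\phi|=1$ on $c+A$ and
$$\phi(x+\varepsilon_j)=(1-\chi_j(x))\phi(x). \tag{3}$$
Since $\langle c;\varepsilon_j\rangle=-\langle\varepsilon_j\rangle$, the entire function $\phi(x)\phi(2c-x)\langle x-c\rangle$ has both periods. Therefore
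$$\phi(x)\phi(2c-x)=\zeta\langle x-c\rangle^{-1},\qquad \zeta=\phi(c)^2,\quad|\zeta|=1. \tag{4}$$
Uniformly in horizontal strips, $\phi\to1$ exponentially as $\Re x\to-\infty$. By (4), $\phi(x)\sim\zeta\langle x-c\rangle^{-1}$ as $\Re x\to+\infty$. These two estimates give the convergence of the integrals and series below.

**Lemma 1.** *There is a constant $C$ with $|C|=1$ such that*
$$\int_{A+i\eta}\frac{\phi(x)\,dx}{\phi(x+2c-y)\langle x;w\rangle}=\frac{C\,\phi(y)\phi(w)}{\langle y;w\rangle\,\phi(y+w)} \tag{5}$$
*whenever $0<\eta<\Im y$, $\Im w>0$ and $\Im(y+w)<2h$. If $\eta>0$, $\Im w>0$ and $\eta+\Im w<h$, then*
$$\hat\phi(w):=\int_{A+i\eta}\frac{\phi(x)\,dx}{\langle x;w\rangle}=C\,\frac{\langle w\rangle}{\langle w;c\rangle}\,\phi(w). \tag{6}$$

*Proof.* By analyticity we may assume $\Im y<h$ in (5). Call its left side $I(w)$. Write $F(x)=\phi(x)/\phi(x+2c-y)$, $\varepsilon=\varepsilon_j$ and $\chi=\chi_j$. By (3), the function
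$$H(x)=(1-\chi(x-y))F(x)=\phi(x)/\phi(x+2c-\varepsilon-y)$$
is holomorphic for $0<\Im x<\Im y+h$, and $H(x+\varepsilon)=(1-\chi(x))F(x)$.

For $0<\Im w<h-\Im y$, shift the contour in $\int H(x)\langle x;w\rangle^{-1}dx$ by $\varepsilon$. This gives
$$I(w)-\chi(y)^{-1}I(w+\varepsilon)=\chi(w)\big(I(w)-I(w+\varepsilon)\big).$$
The function $\phi(y)\phi(w)/(\langle y;w\rangle\phi(y+w))$ satisfies the same equation. It has no zeros or poles in the strip $0<\Im w<2h-\Im y$, whose width exceeds $h$. So the ratio of the two functions extends holomorphically with periods $\varepsilon_1,\varepsilon_2$, and equals a constant $C$.

As $w\to0$ along $i\mathbb R_{>0}$, the end $\Re x\to-\infty$ gives $I(w)\sim i/(2\pi w)$. Comparison with the pole of $\phi$ at $0$ yields $C=-i\theta(q;q)_\infty/(\bar q;\bar q)_\infty$. This is independent of $y$ and has modulus one.

For (6), take $\Im y=h+\eta$ in (5) and let $\Re y\to+\infty$. On the contour, $\phi(x+2c-y)$ has modulus one and tends to $1$, so dominated convergence applies. ∎

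Using (4) twice, we can rewrite (5) as
$$\phi(y)\phi(w)\phi(2c-y-w)=\frac{\langle c;w\rangle}{C\langle w\rangle}\int_{A+i\eta}\phi(x)\phi(y-x)\langle x\rangle\langle x;c-y-w\rangle\,dx. \tag{7}$$

## 3. The tetrahedral weight

For $w=(w_1,w_2,w_3)$ with sum $\kappa$ and all $\Im w_i>0$, and for $v$ with sum $\bar\kappa$, define
$$g(w)=g(w_1,w_2)=\sum_{k\in\mathbb Z}\phi(w_1+b_k)\,\mathbf e(-kw_2),$$
$$G(w;v)=\mathbf e\big(-\tfrac N2(w_1w_2+v_1w_2-v_2w_1)\big)\,g(w).$$
By (4), the $k$-th term of $g$ also equals
$$\zeta\langle w_1-c\rangle^{-1}\,\mathbf e(kw_3)\big/\phi(2c-w_1-b_k). \tag{8}$$
So the series converges geometrically at both ends. Reindexing gives
$$g(w_1,w_2+1)=g(w_1,w_2),\qquad g(w_1+1,w_2)=\mathbf e(Nw_2)\,g(w_1,w_2). \tag{9}$$
Since $\kappa+\bar\kappa=1$, it follows that
$$G(w+\delta_i;v)=\mathbf e\big(-\tfrac N2(w_i+v_i)\big)G(w;v),\qquad i=1,2,3. \tag{10}$$

Apply (2) to $\phi(x)\langle x;w_2\rangle^{-1}$ and then use (6). This gives
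$$g(w)=\mathbf e(Nw_1w_2)\sum_k\hat\phi(w_2+b_k)\mathbf e(kw_1)=C\,\mathbf e\big(Nw_2(w_1+\tfrac{w_2}2-c)\big)\,g(w_2,w_3). \tag{11}$$
With $\rho(w_1,w_2,w_3)=(w_2,w_3,w_1)$, this becomes
$$G(w;v)=C\,\mathbf e\big(\tfrac N2\kappa v_2\big)\,G(\rho w;\rho v). \tag{12}$$

The next lemma is the key point. The weight has three families of poles, but it is a *sum* of terms with one family each. This is why only one quad per tetrahedron appears in Theorem A.

**Lemma 2.** *The function $g$ continues meromorphically to the plane $w_1+w_2+w_3=\kappa$. There $g=g_1+g_2+g_3$, where each $g_i$ satisfies (9), is holomorphic off the lines $w_i\in P$, and has at most simple poles on them.*

*Proof.* We first find such a splitting on an arbitrary ball, without requiring (9). Cut the series into the ranges $|k|<K$, $k\le-K$ and $k\ge K$, with $K$ large.

The terms with $|k|<K$ have simple poles where $w_1+b_k\in-\mathbb N\varepsilon_1-\mathbb N\varepsilon_2$. Applying the homomorphism $(z,n)\mapsto z-n/N\in\mathbb C/\mathbb Z$ shows that then $w_1\in P$.

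For $|\chi_1|,|\chi_2|<1$ there is a convergent expansion $\phi=\sum_{l,m\ge0}\gamma_{lm}\chi_1^l\chi_2^m$ with $\gamma_{00}=1$. Summing geometric series, the range $k\le-K$ contributes
$$\mathbf e(Kw_2)\sum_{l,m\ge0}\frac{\gamma_{lm}\,\chi_1(w_1-b_K)^l\,\chi_2(w_1-b_K)^m}{1-\mathbf e(w_2+l\tau_1+m\tau_2)}. \tag{13}$$
The denominators tend to $1$ uniformly on the ball as $l+m\to\infty$. So (13) is meromorphic, with at most simple poles, all on $w_2\in P$.

For $k\ge K$, use (8) and expand $1/\phi$ in the same way. The poles are at most simple and lie on $w_3\in P$. This proves the continuation and the local splitting.

Equations (9) define a holomorphic line bundle $\mathcal L$ on the Stein manifold $\mathbb C^2/\mathbb Z^2\cong(\mathbb C^*)^2$. Let $D_i$ be the reduced divisor $\{w_i\in P\}$. We have shown that $g$ is a global section of the image of the map of coherent sheaves
$$\mathcal L(D_1)\oplus\mathcal L(D_2)\oplus\mathcal L(D_3)\longrightarrow\mathcal L(D_1+D_2+D_3).$$
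The kernel has vanishing $H^1$ by Cartan's Theorem B. Hence $g$ lifts to a global section $(g_1,g_2,g_3)$. ∎

## 4. Proof of Theorem A

Define $G_i$ from $g_i$ as $G$ is defined from $g$. The integrand of (1) is $\sum_\sigma F_\sigma$, where $\sigma$ runs over the choices of one quad per tetrahedron and
$$F_\sigma(x)=\prod_TG_{\sigma(T)}\big((a+\partial x)_T;v_T\big).$$
We use the Neumann–Zagier relation $(\partial x)_e=0$ [NZ, Ne]. It holds because the contributions from the two sides of each face at $e$ cancel.

**Lemma 3.** *Each $F_\sigma$ is $\mathbb Z^E$-periodic.*

*Proof.* Increasing $x_e$ by $1$ adds one vector $\delta_i$ for each corner at $e$. Add them one at a time and apply (10), which holds for each $G_i$. The total multiplier is $\mathbf e(-\frac N2(a_e+v_e+m))$, where $m$ is a sum of terms $\pm1$. There is one term for each unordered pair of corners at $e$ that are adjacent in a tetrahedron.

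Such a pair spans exactly one face of that tetrahedron, and faces are glued in pairs. So $m$ is even. Since $a_e+v_e$ is also even, the multiplier is $1$. ∎

It now suffices to continue $\int F_\sigma\,dx$ for one $\sigma$, on one component of $V_X$. Write $z_T=a_{T,\sigma(T)}$ and $\ell_T(x)=(\partial x)_{T,\sigma(T)}$.

Let $J$ be a set of tetrahedra. By Gordan's theorem of the alternative, one of the following holds.

* **(a)** Some $\nu\in\mathcal N_X$ is supported on the quads $\sigma(T)$ with $T\in J$. Thus $\sum_{T\in J}\nu_T\ell_T=0$.
* **(b)** Some $\xi_J\in\mathbb R^E$ has $\ell_T(\xi_J)\ge1$ for all $T\in J$.

Fix $\xi_J$ for each $J$ of type (b). Let $U$ be a ball in the component that meets $\{\Im a>0\}$, and put $U_+=U\cap\{\Im a>0\}$. Choose $R>\max_T\sup_U|\Im z_T|$. Then choose a tube $\Omega=\{x\in\mathbb C^E:|\Im x|<R'\}$ containing all the points $iR\xi_J$.

On $\Omega\times U$, only finitely many classes of $P/\mathbb Z$ give poles. Hence
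$$F_\sigma=\frac{H}{\prod_{(T,p)\in D}(1-y_{T,p})},\qquad y_{T,p}=\mathbf e\big(z_T+\ell_T(x)-p\big), \tag{14}$$
where $D$ is a finite set of pairs with $p\in P$, and $H$ is holomorphic on $\Omega\times U$ and periodic in $x$. For real $x$ and parameters in $U_+$, all $|y_{T,p}|<1$.

**Claim.** *The integral over $[0,1]^E$ of any expression of the form (14) extends holomorphically from $U_+$ to $U$ after multiplication by finitely many factors $1-\mathbf e(\nu\cdot a-p)$, with $\nu\in\mathcal N_X$ and $p\in P$.*

We use induction on $|D|$. The case $D=\emptyset$ is clear. Let $J$ be the set of tetrahedra that occur in $D$.

In case (b), move the torus of integration to $\Im x=R\xi_J$. For parameters in $U_+$, the numbers $|y_{T,p}|$ decrease during the move, so the integral is unchanged. On the new torus, $|y_{T,p}|<1$ for all parameters in $U$. The integral is therefore holomorphic on $U$.

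In case (a), choose one pair $(T,p_T)\in D$ for each $T$ with $\nu_T>0$. Put $p=\sum\nu_Tp_T\in P$. Then
$$1-\prod_Ty_{T,p_T}^{\nu_T}=1-\mathbf e(\nu\cdot a-p).$$
The right side is independent of $x$ and does not vanish on $U_+$. The left side lies in the polynomial ideal generated by the $1-y_{T,p_T}$. Multiplying (14) by this factor therefore gives a sum of expressions of the same form with fewer denominators. The claim follows.

The factors in the claim vanish only where $\nu\cdot a\in P$. Exhausting the component by balls proves Theorem A. ∎

### Gauge transformations

Put $\omega(v,w)=\sum_T(v_{T,1}w_{T,2}-v_{T,2}w_{T,1})$. If $w$ has sum $\lambda$ in each tetrahedron, direct expansion gives
$$\omega(\partial y,w)=\lambda\sum_Ty_{T,3}-\sum_ey_ew_e, \tag{15}$$
where $y_{T,3}$ is the sum of $y$ over the two corners in quad $3$. In particular, $\omega(\partial y,\partial x)=0$.

By Lemma 3 we may translate $x$ in (1) by a real vector. Together with the definition of $G$ and analytic continuation, this gives
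$$Z_X(a+\partial y,\,v+\partial y')=\mathbf e\big(-\tfrac N2\omega(\partial y',a)\big)Z_X(a,v),\qquad y,y'\in\mathbb C^E. \tag{16}$$

## 5. Moves

Let $X'$ be obtained from $X$ by a 2–3 or 0–2 move. Let $e_0=OO'$ be the new edge of degree $3$ or $2$. In each tetrahedron $T_j$ around $e_0$, give the quad containing $e_0$ the number $1$. Write the arguments of its weight as
$$w^j=(t_j,s_j,r_j),\qquad v^j=(\tilde t_j,\tilde s_j,\tilde r_j).$$
In this section we assume $a_{e_0}=2\kappa$ and $v_{e_0}=2\bar\kappa$. Thus $\sum t_j=2\kappa$ and $\sum\tilde t_j=2\bar\kappa$.

The variable $x=x_{e_0}$ shifts each $w^j$ by $x\delta_1$. This multiplies the product of the exponential prefactors of the weights by $\mathbf e(-Nx)$.

### 5.1 The 2–3 move

Take $T_j=(O,O',Y_{j+1},Y_{j+2})$ positively oriented, with $j\in\mathbb Z/3$. To the two tetrahedra $(O,Y_1,Y_2,Y_3)$ and $(O',Y_1,Y_3,Y_2)$ of $X$ assign the usual angle sums
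$$w^+=(s_3+r_2,\ s_1+r_3,\ s_2+r_1),\qquad w^-=(s_2+r_3,\ s_1+r_2,\ s_3+r_1).$$
Define $v^\pm$ in the same way. This gives a linear map $\Pi$ from data on $X'$ to data on $X$. It preserves the sums at old edges and commutes with $\partial$.

**Proposition 4.** *If $a$ and $\Pi a$ are regular, then*
$$Z_{X'}(a,v)=C^{-1}\mathbf e\big(\tfrac N2\kappa(\tilde s_2+\tilde s_3-\bar\kappa)\big)\,Z_X(\Pi a,\Pi v).$$

*Proof.* First assume $\Im a>0$. Termwise integration gives
$$S:=\int_0^1\mathbf e(-Nx)\prod_jg(t_j,s_j+x)\,dx=\sum_{k_1+k_2+k_3=-N}\ \prod_j\phi(t_j+b_{k_j})\,\mathbf e(-k_js_j).$$
The three arguments of $\phi$ add up to $2\kappa-1=2c$. So we can apply (7) with $y=t_1+b_{k_1}$ and $w=t_2+b_{k_2}$.

Put $p=w_1^+$. Since $t_1=p+w_1^-$, we may use the contour $p+A$. After eliminating $k_3$, the dependence on $k_2$ is exactly $\mathbf e(k_2p)\langle x;b_{k_2}\rangle^{-1}$. By (2), the sum over $k_2$ turns the integral into a sum over $x=p+b_m$.

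Write $k_1=m+n$, so that $y-x=w_1^-+b_n$. The remaining exponential dependence on $m,n$ is $\mathbf e(-mw_2^+-nw_2^-)$. Therefore
$$S=C^{-1}\mathbf e(\tfrac N2\Lambda)\,g(w^+)g(w^-),\qquad \Lambda=2s_3+2ct_2-t_2^2+p^2+2p(c-t_1-t_2).$$

To restore the prefactors, put $\Gamma(v,w)=\sum_jv_1^jw_2^j-\sum_\pm v_1^\pm w_2^\pm$ and $\tilde p=v_1^+$. Let $\lambda_v,\lambda_w$ be the tetrahedral sums of the two families. Substitution gives
$$\Gamma(v,w)=2\lambda_vs_3+\lambda_w(\tilde t_2+\tilde p)-p(\tilde t_1+\tilde t_2)-\tilde p(t_1+t_2)-t_2\tilde t_2+p\tilde p .$$
Set $\mu=2s_3-t_2-p$ and $\tilde\mu=2\tilde s_3-\tilde t_2-\tilde p=\tilde s_2+\tilde s_3-\bar\kappa$. Then
$$\Lambda-\Gamma(w,w)=\bar\kappa\mu,\qquad \Gamma(v,w)-\Gamma(w,v)=\bar\kappa\mu-\kappa\tilde\mu. \tag{17}$$
The total exponent $\Lambda-\Gamma(w,w)-\Gamma(v,w)+\Gamma(w,v)$ is thus $\kappa\tilde\mu$. This proves
$$\int_0^1\prod_jG(w^j+x\delta_1;v^j)\,dx=C^{-1}\mathbf e(\tfrac N2\kappa\tilde\mu)\,G(w^+;v^+)\,G(w^-;v^-).$$
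Integrating over the old edges proves the proposition for $\Im a>0$.

Each component of the locus $\{a_{e_0}=2\kappa,\ v_{e_0}=2\bar\kappa\}$ contains an open set with $\Im a>0$. The points of that component where $a$ and $\Pi a$ are regular form the complement of a locally finite union of complex hyperplanes. This complement is connected, so Theorem A and the identity theorem finish the proof. ∎

### 5.2 The 0–2 move

This move opens two faces sharing an edge $e$ and inserts two tetrahedra $T_1,T_2$ around $e_0$. The edge $e$ splits into distinct edges $e',e''$, opposite to $e_0$ in $T_1,T_2$ respectively. Quad $2$ of either tetrahedron has the same edges as quad $3$ of the other.

Put $d(w)=s_1+r_2=-(r_1+s_2)$. Then
$$d(a+\partial x)=d(a)+x_{e'}-x_{e''}. \tag{18}$$
If $d(a)=d(v)=0$, deleting $T_1$ and $T_2$ gives a point $(\Pi a,\Pi v)\in V_X$.

**Proposition 5.** *If $d(a)=d(v)=0$, and $a$ and $\Pi a$ are regular, then*
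$$Z_{X'}(a,v)=\zeta\,\mathbf e\big(\tfrac N2(\kappa(2\tilde s_2-\tilde t_1)-c^2)\big)\,Z_X(\Pi a,\Pi v).$$

*Proof.* On each component of this locus, the values $s_1,r_1$ of $a$ and its triples on the old tetrahedra vary freely. By the identity theorem we may assume that $s_1,r_1$ are real and that $\Im a>0$ on the old tetrahedra. Then $s_2,r_2$ are real and $\Im t_j=h$.

On both new tetrahedra, add $i\eta(-2,1,1)$ to $a$ and subtract it from $v$. For small $\eta>0$, formula (1) applies. By Theorem A, its value tends to $Z_{X'}(a,v)$ as $\eta\to0$.

Let $t_j,s_j,r_j$ now denote the unperturbed arguments, including all edge variables other than $x_{e_0}$. Put $R_\eta(y)=\phi(y-2i\eta)/\phi(y)$ and $y_k=t_1+b_k$. Termwise integration and (4) give
$$\int_0^1\mathbf e(-Nx)\prod_{j=1}^2g(t_j-2i\eta,\,s_j+i\eta+x)\,dx=\frac{\zeta\,\mathbf e(N(s_2+i\eta))}{\langle t_1-c\rangle}\sum_kR_\eta(y_k)R_\eta(2c-y_k)\,\mathbf e(-kd),$$
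where $d=x_{e'}-x_{e''}$.

The functions $R_\eta$, for $0\le\eta\le h/8$, are uniformly bounded on the strip $|\Im y-h|\le h/2$. Indeed, they have no poles there, tend to $1$ at the left end, and are $O(e^{-4\pi N\eta\Re y})$ at the right end. Cauchy's estimates bound their derivatives uniformly on $\Im y=h$. Also $R_\eta\to1$ locally uniformly.

Pair the series with a compactly supported test function of the remaining edge variables. Integrating by parts twice in $x_{e'}$ bounds the $k$-th term by $O(k^{-2})$, uniformly in $\eta$. So the series converges, as a distribution, to
$$\sum_k\mathbf e(-kd)=\sum_n\delta(d-n).$$

The full integrand is periodic, so the limiting integral is taken over the subtorus $x_{e'}=x_{e''}$. On it, the old tetrahedra give the integrand of $X$. Moreover $s_1-s_2=\kappa-t_1$ and $\tilde s_1-\tilde s_2=\bar\kappa-\tilde t_1$. The remaining factor is $\zeta\,\mathbf e(\frac N2\Lambda')$, where
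$$\Lambda'=2s_2-(t_1-c)^2-\sum_j(t_js_j+\tilde t_js_j-\tilde s_jt_j)=\kappa(2\tilde s_2-\tilde t_1)-c^2 .\qquad∎$$

## 6. Proof of Theorem B

We use three published facts.

**(F1)** ([Ne, Theorem 4.1]; see also [AK1, Theorem 1].) The map $\mathrm{hol}$ sends a normal curve on a cusp torus to the signed sum of the angles it cuts off. It is a surjective affine map defined over $\mathbb R$. Its fibres are the orbits of $\partial\mathbb C^E$.

**(F2)** ([GHRS, Theorem 1.2].) An ideal triangulation is 1-efficient if and only if, for every choice $\sigma$ of one quad per tetrahedron, some real $\alpha\in\mathcal A_X$ is positive on $\sigma$.

**(F3)** ([GHRS, §1.3 and §6].) Let $M$ be cusped hyperbolic. Choose a regular triangulation of each cell of its canonical Epstein–Penner decomposition. Join the two triangulations of each polygonal face by a *bridge* of layered flat tetrahedra, one for each diagonal flip. We call the results *Epstein–Penner triangulations*. They are 1-efficient, and any two are connected by 2–3, 3–2, 0–2 and 2–0 moves through 1-efficient triangulations. The complete hyperbolic structure gives a nonnegative $\alpha^0\in\mathcal A_X$ with zero holonomy. It is positive outside the bridges. On a flat tetrahedron it is $1$ on the quad formed by the two diagonals and $0$ on the other two.

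**Part (1).** Let $\nu\in\mathcal N_X$. By (F2), some real $\alpha\in\mathcal A_X$ has $\nu\cdot\alpha>0$, and so $\nu\cdot\kappa\alpha\notin P$. Hence $\kappa\mathcal A_X$ lies in none of the hyperplanes of Theorem A. The restriction of $Z_X$ is therefore meromorphic, and generic points are regular. By (16) and (F1), it depends only on $u=\mathrm{hol}\,\alpha$.

Another choice of $\beta$ has the form $\beta+\partial y$ with $y$ real. By (15) and (16), it multiplies the function by
$$\mathbf e\Big(-\tfrac N2|\kappa|^2\Big(\sum_Ty_{T,3}-2\sum_ey_e\Big)\Big),$$
a constant of modulus one. By (12), renumbering the quads also gives such a constant, since $\kappa v=|\kappa|^2\beta$ is real.

**Part (2).** Choose $\alpha,\beta$ on $X'$, with $u$ generic. For a 0–2 move, use (18) to make $d(\alpha)=d(\beta)=0$ by gauge transformations, the one for $\beta$ being real. Then $\Pi\alpha,\Pi\beta\in\mathcal A_X$.

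The map $\Pi$ preserves holonomy. A 2–3 move retriangulates triangles and quadrilaterals in the cusp, keeping the total angle at each of their vertices. After a 0–2 move, a curve crossing an opened face cuts off two further corners, whose angles sum to zero.

Now apply Proposition 4 or 5. The factors there are independent of $u$. They have modulus one because $\kappa v$ and $c^2$ are real.

**Part (3).** The first assertion follows from (F3) and part (2). By Mostow–Prasad rigidity, an orientation-preserving homeomorphism is homotopic to an isometry. Isometries preserve the class of Epstein–Penner triangulations, so $\mathcal Z_M$ is a topological invariant.

**Part (4).** By Theorem A it suffices to show that $\nu\cdot\alpha^0>0$ for all $\nu\in\mathcal N_X$. Suppose $\nu\cdot\alpha^0=0$. Then $\nu$ is supported on the zero-angle quads of flat tetrahedra.

List the tetrahedra of a bridge in layering order as $\Delta_1,\dots,\Delta_m$. Suppose $\nu$ vanishes on those preceding $\Delta_j$. Let $e$ be the diagonal removed by the flip $\Delta_j$. It has exactly one corner in $\Delta_j$, and its other corners lie in earlier or non-flat tetrahedra.

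The coefficient of $x_e$ in $\nu\cdot\partial x=0$ then says that $\nu$ has equal values on the two zero-angle quads of $\Delta_j$. At most one of these values is nonzero, so both vanish. By induction $\nu$ vanishes on every bridge. Thus $\nu=0$, a contradiction. ∎

## 7. Proof of Theorem C

### Identification with the Andersen–Kashaev integral

Going around an edge $e$, record for each face whether its third vertex lies between the ends of $e$ in the ordering. The answer changes exactly at corners of type $02$ or $13$. Hence $f_e$ is even, and $(a,\bar a)\in V_X$ for $a=c\alpha+f/2$.

Let $(p,r)$ be the first two coordinates of $(\partial x)_T$. The definitions give
$$G\big((a+\partial x)_T;\bar a_T\big)\doteq W:=\mathbf e(-\tfrac N2pr)\sum_k\psi(p+b_k)\,\mathbf e(-kr),\qquad \psi(x)=\frac{\phi(x+c\alpha_1)}{\langle x;c\alpha_2\rangle},$$
with a constant independent of the state. Here $\psi$ is the charged dilogarithm of [AK2]. When quad $1$ is $01|23$, the function $W$ is the Andersen–Kashaev weight, evaluated on real representatives of $A/B$. (We fix its signs to agree with [AK3] at $N=1$.) No division by $2$ in $\mathbb Z/N$ is needed.

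For the opposite orientation, $\alpha_1$ and $\alpha_2$ are exchanged and $(p,r)$ becomes $(-r,-p)$. We check that this conjugates $W$, as [AK2] prescribes. Since $|\phi|=1$ on $c+A$, equations (4) and (6) give
$$\overline{\phi(x)}=1/\phi(\bar x+2c)\doteq\hat\phi(-\bar x).$$
The first equality in (11) then yields
$$\overline{g(w_1,w_2)}\doteq\mathbf e(-N\bar w_1\bar w_2)\,g(-\bar w_2,-\bar w_1).$$
Taking $w_1=c\alpha_1+p$ and $w_2=c\alpha_2+r$ proves the assertion. Lemma 3 shows that the integrand is well defined on $(A/B)^E$ for every $N$.

### Invariance

For any regular $a$ with $(a,\bar a)\in V_X$, put
$$\|Z\|_X(a)=|Z_X(a,\bar a)|\,\exp\Big(\pi N\sum_T\Im(a_{T,1}\bar a_{T,2})\Big).$$
For $a=c\alpha+f/2$, with the stated numbering, the exponential is $1$. The quantity $\|Z\|$ is unchanged by the following four operations.

1. *Renumbering quads.* Use (12) and $\Im(a_1\bar a_2)-\Im(\kappa\bar a_2)=\Im(a_2\bar a_3)$.
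2. *Adding an integer triple of sum zero to some $a_T$.* By the previous item it suffices to add $\delta_1$. By (10), $G(w+\delta_1;v+\delta_1)=\mathbf e(-\frac N2v_1)G(w;v)$. The modulus of this factor cancels the change in the exponential.
3. *Adding $\partial y$, with $y\in\mathbb C^E$.* The factor in (16) has modulus $\exp(\pi N\Im\omega(\partial\bar y,a))$. The sum in the exponential is $\omega(a,\bar a)/2i$, which changes by $-\Im\omega(\partial\bar y,a)$.
4. *The move in Proposition 4.* For $v=\bar a$, equation (17) gives $\Im\Gamma(a,\bar a)=\Im(\kappa\tilde\mu)$, which is the required cancellation.

Gauge invariance is operation 3.

Transposing two consecutive vertices of a tetrahedron changes $f$ by $\pm\delta_i$, where $i$ is the quad of the edge joining them. So two orderings of $X$ satisfy $f-f'\equiv\partial y\pmod2$, where $y$ is the indicator function of the reversed edges. Operations 1–3 give independence of the ordering.

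For an ordered 2–3 move with $\alpha_{e_0}=2$, use operation 2 to change $f$ by even triples until $f_{e_0}=2$. Then $a_{e_0}=2\kappa$. The five tetrahedra of the move form the boundary of an ordered 4-simplex, in which every edge sum of $f$ is even. Hence $\Pi f$ is congruent modulo $2$ to the function $f$ of $X$. Operations 1, 2 and 4 finish the proof. ∎

## 8. An example

The invariant of the figure-eight knot complement is nonzero at every level, and poles of the kind allowed by Theorem A do occur.

Its Epstein–Penner triangulation has two tetrahedra. With suitable numbering, $(\partial x)_T=x(-1,2,-1)$ in both, where $x$ is the difference of the two edge variables. Consider the angle structures
$$\alpha=(\eta,\ \tfrac12,\ \tfrac12-\eta),\qquad \alpha'=(\tfrac34-\tfrac32\eta,\ \eta,\ \tfrac14+\tfrac12\eta),\qquad \eta\downarrow0 .$$
Modulo $\mathbb Z$, the only pole of the integrand approaching the real axis from above is $x=\kappa\eta$. Move the contour to a fixed small height above it. The new integral stays bounded as $\eta\to0$.

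The residue of $g$ along $w_1=0$ is $\operatorname{Res}_0\phi\neq0$. So the residue term is a factor with nonzero limit times $g(w')$, where $w_2'=3\kappa\eta$. By (13), $g$ has residue $i/2\pi$ along $w_2=0$. Hence $\mathcal Z_M$ has a simple pole at $\eta=0$ along this line. It lies on the hyperplane $2\alpha_1+\alpha_2'=0$, which comes from a spun-normal surface.
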